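\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{note}{Remark}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Approximately universal optimality over unknown wireless networks: explicit codes with no channel knowledge at any terminal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct explicit cooperative codes that come within $\epsilon\log\SNR$ of the cut-set bound in every Gaussian network, although no terminal, not even the destination, knows the topology or any channel gain. The network may have cycles, multiple antennas and several sources, all of which a destination decodes. The delay depends only on $\epsilon$ and the size of the network. Decoding takes time polynomial in $\log\SNR$, and succeeds for every noise sequence whose amplitude stays below a small power of the SNR.

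Each relay rounds what it receives, multiplies it by fixed real constants and transmits the result modulo one. The destination decodes from the short integer relations among its own rounded samples. It follows that one scheme, with delay growing as slowly as we please, attains the cut-set diversity-multiplexing gain (D-MG) tradeoff, at its continuity points, for every full-duplex topology and every fading distribution with a finite positive moment. Without channel knowledge, no fixed delay can do this at all rates.
\end{abstract}

\section{Introduction}
A cooperative scheme is useful only if the terminals can run it with the knowledge, time and computing power that they have. Elia and Kumar \cite{EK} showed that, for several two-hop strategies, explicit codes of finite delay suffice and the relays need no channel knowledge. Three restrictions remain in their work. The topology is special, the codes are optimal only within a given strategy, and the destination knows every channel.

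In wired networks, linear network coding removes all three restrictions. The relays apply a fixed local rule, and the destination decodes at the min-cut rate without knowing the network \cite{Ho,KK}. We prove the corresponding result for wireless networks at high SNR.

\subsection{Structure of the paper}
The rest of this section sets up the model and reviews earlier work. Section \ref{sec:relay} describes the relay operation and isolates the one property, called separation, that we need from it. Section \ref{sec:blind} shows that separation allows efficient decoding with no knowledge of the network. This gives Theorem \ref{thm:random}, in which each terminal draws its constants at random and reveals them to nobody.

Section \ref{sec:explicit} replaces the random constants with an explicit finite list that serves every network at every high SNR. The outcome is our main result, Theorem \ref{thm:main}. Section \ref{sec:dmg} derives the D-MG performance, in Theorem \ref{thm:dmg} for general networks and in Theorem \ref{thm:hd} for the half-duplex network of \cite{EK}. The longer proofs are in the appendices.

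\subsection{Describing the network}
The set of terminals is $\cV=\{1,\dots,N\}$, with $N\ge2$. The terminals share a clock, and each has $n$ real transmit and $n$ real receive dimensions. A complex antenna counts as two dimensions. Smaller networks are included by padding with zero gains. At time $t$,
\begin{equation}\label{eq:model}
y_v[t]=\sum_{v'\in\cV}H_{vv'}\,x_{v'}[t]+z_v[t],\qquad v\in\cV,
\end{equation}
where each input coordinate has power at most one over a codeword. The real $Nn\times Nn$ matrix $H$ stays fixed during a codeword, and its pattern of zeros is the topology. The terminals are full-duplex. Half-duplex operation is reduced to this case in Section \ref{ssec:hd}.

Logarithms are in base two, $|\cdot|_\infty$ is the largest absolute entry and $|\cdot|$ is the Euclidean norm. The SNR is absorbed in $H$, and a large parameter $\rho$ will bound its entries.

Terminal $v$ has a message of rate $R_v\ge0$ bits per channel use. The \emph{sources} are $\cS=\{v:R_v>0\}$. A \emph{destination} $D$ is any terminal that wants all the messages. For $\Omega\subset\cV$, let $H_\Omega$ be the submatrix of $H$ from the transmitters in $\Omega$ to the receivers outside $\Omega$, and let
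\[
C_\Omega=\tfrac12\log\det(I+H_\Omega H_\Omega^{T}).
\]

\begin{defn}\label{def:margin}
The channel $H$ \emph{serves $D$ with margin $\epsilon$} if $|H|_\infty\le\rho$ and
\begin{equation}\label{eq:margin}
C_\Omega\ \ge\ \sum_{v\in\Omega}R_v+\epsilon\log\rho
\end{equation}
for every $\Omega\subseteq\cV\setminus\{D\}$ that contains a source.
\end{defn}

With $\epsilon=0$, and up to an additive constant, (\ref{eq:margin}) is the cut-set bound. It is necessary for reliable communication even if every terminal knows $H$. Since $C_{\{v\}}\le 2n\log\rho$ for large $\rho$, we assume throughout that $R_v\le2n\log\rho$.

We call a scheme \emph{blind} if the operations of no terminal depend on $H$. Sources and destinations will know $\rho$ and the rates. The other terminals will not need even these.

\subsection{Existing cooperative diversity strategies}
\subsubsection{Amplify-and-forward and decode-and-forward}
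These strategies were analyzed in \cite{LTW,AES}, and explicit codes for them are given in \cite{EK,EK2}. For $N$ half-duplex single-antenna terminals, the strategies in \cite{EK} have D-MG performance
\begin{equation}\label{eq:old}
(N-2)(1-2r)^++(1-r).
\end{equation}
For arbitrary full-duplex networks, Sreeram, Birenjith and Kumar \cite{SBK} used amplify-and-forward to reach the two end points of the cut-set tradeoff. In general these strategies fall short of the cut-set bound by a multiple of $\log\SNR$ \cite{ADT}.

\subsubsection{Quantize-map-and-forward}
Avestimehr, Diggavi and Tse \cite{ADT} achieved the cut-set bound within a constant gap in every network, and noisy network coding \cite{NNC} does so for several sources. The half-duplex D-MG tradeoff was treated in this way in \cite{PAT}. These results use long random codes.

\"Ozg\"ur and Diggavi \cite{OD}, and Muralidhar and Kumar \cite{MK}, showed that the relay maps can be random linear maps followed by a modular reduction. Our relay rule is of this kind, and these are the closest earlier schemes. Their destination must know the channels and the relay maps, and they give no efficient decoder. Concatenation makes the complexity polynomial in the block length \cite{DYAJH}, but keeps a random inner code.

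\subsubsection{Strategies for unknown channels}
High-SNR results without channel knowledge exist for the three-terminal and diamond networks \cite{KoKr,SD}. Compute-and-forward supports noncoherent network coding \cite{FSK}, but the relays must decode and its lattice implementation loses degrees of freedom \cite{NW}. We know of no earlier explicit code with SNR-independent delay that approaches the cut-set bound in all networks, even when the destination is given $H$.

\subsection{Preliminaries on the D-MG tradeoff and approximate universality}\label{ssec:prelim}
Consider one source of rate $r\log\SNR$. Let $H=\sqrt{\SNR}\,\bar H$, where $\bar H$ has a fixed distribution, and let the noise be i.i.d.\ standard Gaussian. The diversity gain \cite{ZT} of a scheme with error probability $P_e$ is $\liminf(-\log P_e/\log\SNR)$. Let
\[
P_{\rm out}(r)=P\Bigl(\min_\Omega C_\Omega<r\log\SNR\Bigr),
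\]
with the minimum over the cuts that separate the source from $D$, and let $d_{\rm cs}(r)$ be the exponent of $P_{\rm out}(r)$ in the same sense. Where $d_{\rm cs}$ is continuous, no scheme has larger diversity gain \cite{YE}. Following \cite{TV}, a scheme is approximately universal if it meets this bound regardless of the fading distribution.

\section{The Modulo-and-Forward Strategy}\label{sec:relay}
Fix $0<\epsilon\le1$ and set
\[
B=\Bigl\lceil\frac{8N^2n}{\epsilon}\Bigr\rceil,\quad m=2NnB,\quad \gamma=\frac1{4m},\quad \beta=\frac1{10m}.
\]
Note that $m\ge128$. From now on $\rho$ exceeds a threshold that depends only on $N,n,\epsilon$. Implied constants also depend only on $N,n,\epsilon$. In particular, they do not depend on $H$ or on the rates.

\subsection{Relay scheme}
Time is divided into \emph{frames} of $B$ channel uses. In a frame, each source $v$ holds an integer symbol $w_v$ with
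\[
|w_v|\le M_v:=2^{BR_v}\rho^2 .
\]
For the other terminals, $w_v=0$. Terminal $v$ owns real $n\times(n+1)$ matrices $\Theta_{v,1},\dots,\Theta_{v,B}$. It starts the frame with $u_v[0]=0$, and for $t=1,\dots,B$ it computes
\begin{equation}\label{eq:rule}
x_v[t]=\Theta_{v,t}\binom{w_v}{u_v[t-1]}-q_v[t],\qquad u_v[t]=\lfloor y_v[t]\rceil .
\end{equation}
Here $\lfloor\cdot\rceil$ rounds to the nearest integer vector, and $q_v[t]\in\Z^n$ is chosen so that $x_v[t]\in[-\frac12,\frac12)^n$. We collect all the matrices in one point $\Theta\in\R^p$, where $p=NBn(n+1)$.

\subsection{The equivalent lattice and the coding requirement}
Call any integer vector
\[
\xi=(w,q,u)\in\Z^{\cS}\times\Z^{m/2}\times\Z^{m/2}
\]
a \emph{trajectory}, whether or not the network can produce it. Define its $x$ by the first equation in (\ref{eq:rule}), and let $e[t]=u[t]-Hx[t]$. Put
\[
g_\Theta\xi=\bigl((w_v/M_v)_{v\in\cS},\,x,\,e\bigr),\qquad \|\xi\|_\Theta=|g_\Theta\xi|_\infty .
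\]
The map $g_\Theta$ is linear in $\xi$ and affine in $\Theta$. Order the variables as $w,q[1],u[1],q[2],u[2],\dots$ and the outputs correspondingly. Then $g_\Theta$ is lower triangular, with diagonal entries $1/M_v$ and $\pm1$. Hence $\|\cdot\|_\Theta$ is a norm. The destination sees the integer vector
\[
o(\xi)=(w_D,u_D[1],\dots,u_D[B]),
\]
which is also linear in $\xi$.

A trajectory that actually occurs has small norm, because its $e$ is noise plus rounding error. The same is then true of small integer combinations of such trajectories.

\begin{defn}
Given $H$, $D$ and the rates, $\Theta$ is \emph{$\Lambda$-separating} if every trajectory with $o(\xi)=0$ and $\|\xi\|_\Theta\le\Lambda$ has $w=0$.
\end{defn}

This property depends only on $\Theta$ modulo $\Z^p$, since an integer shift of $\Theta$ can be absorbed in $q$.

\begin{prop}\label{prop:random}
Suppose that $H$ serves $D$ with margin $\epsilon$. A uniformly random $\Theta\in[0,1)^p$ is $\rho^{4\gamma}$-separating with probability at least $1-6^{2m}/\rho$.
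\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:random}, which adapts the counting by cuts in \cite{ADT}.
\end{IEEEproof}

\section{Optimality Without Channel Knowledge}\label{sec:blind}
Ordinary training does not work with (\ref{eq:rule}). If noise changes one rounded sample by one unit, the next transmission of that relay changes completely. Sending the same pilot twice can therefore give unrelated outputs. What the network does preserve is short integer relations between frames, and we decode from these. Set
\begin{gather*}
\delta=\frac1{5m^3},\qquad P=\lceil\rho^\delta\rceil,\qquad A=P^{4m},\\
L=10m^2,\qquad J=15m^4,\qquad G=15m^3 .
\end{gather*}

\subsection{Encoding at the sources}
A \emph{round} consists of $J$ pilot frames and $G$ groups of $L$ data frames. The same $\Theta$ is used throughout a round.

\paragraph{Pilot frames}
For each source $v$ and each integer $j\ge0$ with $P^j\le M_v$, there is one frame in which $w_v=P^j$ and all other symbols are zero. This takes at most $N(1+(2nB+2)/\delta)\le J$ frames. In the remaining pilot frames all symbols are zero.

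\paragraph{Data frames}
Let $k_v=\lfloor BR_v+\log\rho\rfloor$. For each group, source $v$ takes $L-m$ information digits from $\{0,\dots,2^{k_v}-1\}$ as the coefficients of a polynomial $\mu(z)$. Its $L$ symbols are the coefficients of
\begin{equation}\label{eq:inner}
\mu(z)\prod_{j=1}^m(z-A^j).
\end{equation}
Since $\prod_j(1+A^j)\le A^{m^2}\le\rho$, they are bounded by $M_v$, as required.

\subsection{Decoding from integer relations}
The destination treats each group separately. Let $o_1,\dots,o_{L+J}$ be its observations in the $L$ frames of the group and the $J$ pilot frames.
\begin{enumerate}
\item It computes an LLL-reduced basis $b_1,b_2,\dots$ of the lattice
\[
\mathcal L=\Bigl\{c\in\Z^{L+J}:\ \sum_l c_l\,o_l=0\Bigr\}.
\]
\item It finds the last index $i$ at which the Gram--Schmidt vector satisfies $|b_i^*|\le A$, taking $i=0$ if there is none.
\item For each source $v$, it looks for a vector in $\Q^{L+J}$ that is orthogonal to $b_1,\dots,b_i$, whose pilot entries are those of $v$, and whose data entries form a polynomial vanishing at $A,A^2,\dots,A^m$. It outputs the data entries of a solution. If there is no solution, it declares an erasure.
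\end{enumerate}
The first step takes polynomial time \cite{KB,LLL}, and the third is a linear system. No step uses $H$ or $\Theta$. Reducing a lattice of relations is an idea from cryptanalysis \cite{NS}, and the code (\ref{eq:inner}) is an integer version of the rank extractor of Gabizon and Raz \cite{GR}.

\begin{prop}\label{prop:decoder}
Suppose that every noise coordinate in the round is at most $\rho^\delta$ in magnitude. For all $H$ and $\Theta$, the decoder either outputs the transmitted symbols or declares an erasure. If $\Theta$ is $\rho^\gamma$-separating, there is no erasure.
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:decoder}.
\end{IEEEproof}

\subsection{The complete scheme}
A codeword consists of $F$ rounds, each with its own $\Theta$, where $F$ is a multiple of $10m$ and $F\le\rho/2$. For each digit position in a round, the $F$ digits of source $v$ in that position form a word of a Reed--Solomon code of dimension $(1-\beta)F$ over the field with $2^{k_v}$ elements. The message is thus recovered if at most $\beta F$ rounds contain an erasure.

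The pilots, the code (\ref{eq:inner}) and the outer code each keep a fraction at least $1-\beta$ of the rate. Also $k_v\le m\log\rho$. The number of message bits of source $v$ per frame is therefore at least
\[
(1-3\beta)k_v\ge BR_v+0.7\log\rho-1\ge BR_v ,
\]
so the scheme carries the required rates. Its delay is
\begin{equation}\label{eq:delay}
T=FB(J+GL).
\end{equation}

\begin{thm}[Private random constants]\label{thm:random}
Let $a$ be a positive integer and $F=10ma$. In each round, let each terminal draw the entries of its matrices independently and uniformly from $[0,1)$, without revealing them. The resulting blind scheme has delay $O(am^7)$, which is polynomial in $N$, $n$, $1/\epsilon$ and $a$.

If $\rho$ is large enough in terms of $N,n,\epsilon,a$, and $H$ serves $D$ with margin $\epsilon$, then the following holds with probability at least $1-\rho^{-a}$ over the constants. For all messages and all noise sequences bounded by $\rho^\delta$, the destination $D$ decodes correctly.
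\end{thm}
\begin{IEEEproof}
By Proposition \ref{prop:decoder}, decoding can fail only if more than $\beta F=a$ rounds are not $\rho^\gamma$-separating. By Proposition \ref{prop:random}, this has probability at most $2^F(6^{2m}/\rho)^{a+1}\le\rho^{-a}$. The delay follows from (\ref{eq:delay}).
\end{IEEEproof}

\section{Optimality With Explicit Constants}\label{sec:explicit}
We now need a finite list of points $\Theta$ such that, for \emph{every} $H$, most of them are separating. The list must not grow with $\rho$, although the number of distinguishable channels does. We use numbers whose nonzero digits occur at geometrically spaced positions. Set
\[
\eta=\frac1{100m^5},\qquad \ell=\eta^{-2},\qquad K=120m^3\ell ,
\]
and let $a_0=1$ and $a_{j+1}=\lceil(1+\eta)a_j\rceil$. A \emph{pattern} is a sequence $s=(s_0,\dots,s_{\ell-1})$ of vectors in $\{0,\dots,K-1\}^p$. It defines the point
\begin{equation}\label{eq:theta}
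\Theta(s)=\sum_{j\ge0}s_{j\bmod\ell}\,K^{-a_j}.
\end{equation}

\begin{prop}\label{prop:explicit}
If $H$ serves $D$ with margin $\epsilon$, then $\Theta(s)$ is $\rho^\gamma$-separating for all but a fraction $\beta$ of the patterns.
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:explicit}.
\end{IEEEproof}

The explicit scheme uses one round for each pattern, so $F=K^{p\ell}$.

\begin{thm}[Explicit codes for unknown networks]\label{thm:main}
For all $N,n$ and $0<\epsilon\le1$, the above deterministic blind scheme has a delay $T$ that depends only on $N,n,\epsilon$. For every $\rho\ge\rho_0(N,n,\epsilon)$ and all rates $0\le R_v\le2n\log\rho$, it has the following properties.
\begin{enumerate}
\item For every $H$, every terminal that $H$ serves with margin $\epsilon$ decodes all the messages correctly, for every choice of messages and every noise sequence bounded by $\rho^\delta$.
\item Under the same noise bound, no terminal outputs a wrong message, whatever $H$ may be.
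\item For $|H|_\infty\le\rho$ and such noise, decoding takes time polynomial in $T$ and $\log\rho$.
\item The relay maps do not depend on $\rho$ or on the rates.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
By Propositions \ref{prop:decoder} and \ref{prop:explicit}, a terminal served with margin $\epsilon$ has erasures in at most $\beta F$ rounds, and the outer code fills them in. By Proposition \ref{prop:decoder}, every symbol that is not erased is correct for any $H$. A terminal with too many erasures reports failure. The decoder performs lattice reduction, linear algebra and erasure decoding on at most $T$ frames, with integers of $O(m\log\rho)$ bits. The last claim is read off from (\ref{eq:rule}) and (\ref{eq:theta}).
\end{IEEEproof}

\begin{note}
The proof of Proposition \ref{prop:explicit} uses only the first $O(\log\rho)$ digits of (\ref{eq:theta}). The constants may be truncated there, and encoding and relaying then also take polynomial time.
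\end{note}

\section{D-MG Performance and Comparison With Earlier Strategies}\label{sec:dmg}
\subsection{Arbitrary topology and fading statistics}
We return to the setting of Section \ref{ssec:prelim}, with $0<r\le n$. The entries of $\bar H$ may be dependent and differently distributed.

\begin{thm}\label{thm:dmg}
(a) For every $0<\epsilon\le1$ there is an explicit blind scheme, with delay independent of the SNR, such that for every distribution of $\bar H$,
\[
P_e\le P_{\rm out}(r+\epsilon)+P\bigl(|\bar H|_\infty>\SNR^{\frac1{2\epsilon}}\bigr)+\SNR^{-\infty}.
\]
The last term decays faster than any power of the SNR.

(b) Let $\tau(\SNR)$ be any function tending to infinity. There is one blind scheme, with delay at most $\tau(\SNR)$ at high SNR, that achieves $d_{\rm cs}(r)$ for every distribution such that $d_{\rm cs}$ is continuous at $r$ and $\mathbb E|\bar H|_\infty^b<\infty$ for some $b>0$.

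(c) No fixed delay allows this for all $r$.
\end{thm}
\begin{IEEEproof}
For (a), apply Theorem \ref{thm:main} with margin $\epsilon^2$ and $\rho=\SNR^{1/\epsilon}$. Outside the first two events, $H$ serves $D$ with this margin. Some noise coordinate exceeds $\rho^\delta$ with probability at most $2NnTe^{-\rho^{2\delta}/2}$.

For (b), use (a) with $\epsilon=1/k$. Let $k$ tend to infinity with the SNR so slowly that $\rho\ge\rho_0$, the delay is at most $\tau(\SNR)$, and the noise term is at most $\SNR^{-k}$. By Markov's inequality,
\[
P_e\le P_{\rm out}(r+1/k)+\mathbb E|\bar H|_\infty^b\,\SNR^{-bk/2}+\SNR^{-k},
\]
and the claim follows from continuity.

For (c), take a single complex Rayleigh link. Without channel knowledge, $T$ uses carry at most $(T-1+o(1))\log\SNR$ bits of mutual information \cite{ZT2}. By Fano's inequality, the diversity gain is zero for $1-1/T<r<1$, while $d_{\rm cs}(r)=1-r$.
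\end{IEEEproof}

\subsection{The half-duplex cooperative network}\label{ssec:hd}
Fix a periodic listen-transmit schedule, and regard one period as one use of (\ref{eq:model}). The matrix is block diagonal over the slots. In each slot, the columns of listening terminals and the rows of transmitting terminals are zero. Theorems \ref{thm:random} and \ref{thm:main}, and parts (a) and (b) of Theorem \ref{thm:dmg}, then apply with the cut values of that schedule.

\begin{thm}\label{thm:hd}
Consider a source, a destination and $N-2$ half-duplex relays, all with one antenna, joined by i.i.d.\ Rayleigh links. Links between relays may be present or absent. For every $\epsilon>0$ and $0<r<1$, an explicit blind scheme with delay independent of the SNR and of $r$ has diversity gain at least
\[
(N-1)(1-r)-\epsilon .
\]
\end{thm}
\begin{IEEEproof}
We may assume $\epsilon\le1$. Use a period of $\nu=N-1$ slots. Relay $i$, for $1\le i<\nu$, listens in slots $1,\dots,i$ and transmits in the others. A cut $\Omega$ is crossed by the direct link, by the link from the source to each relay outside $\Omega$, and by the link from each relay in $\Omega$ to the destination. These are $\nu$ links in all.

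Give slot $j$ to the $j$th smallest relay outside $\Omega$. Its index is at least $j$, so it is listening in that slot. Give slot $\nu+1-j$ to the $j$th largest relay in $\Omega$. Its index is at most $\nu-j$, so it is transmitting in that slot. Give the remaining slot to the direct link.

Per period, $C_\Omega$ is thus at least the capacity of $\nu$ parallel Rayleigh channels. At multiplexing gain $\nu r+\epsilon$ these have outage exponent $(\nu-\nu r-\epsilon)^+$ \cite{TV}. A union bound over the cuts and Theorem \ref{thm:dmg}(a) finish the proof.
\end{IEEEproof}

The value $(N-1)(1-r)$ is the tradeoff of a link with $N-1$ transmit antennas, so no strategy exceeds it. For $N\ge3$ it is larger than (\ref{eq:old}) at every $0<r<1$. It was obtained in \cite{PAT} for non-interfering relays, with long random codes and channel knowledge at the destination.

\section{Conclusion}
At high SNR, an unknown wireless network can be operated near its cut-set bound by one explicit code. In summary:
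\begin{itemize}
\item The relays need only a clock, an index and a fixed list of constants.
\item The destination needs neither the channels, nor the topology, nor the relay constants, and it decodes in polynomial time.
\item A delay independent of the SNR suffices for any positive loss in multiplexing gain. Any unbounded delay suffices for zero loss.
\end{itemize}
The results are asymptotic, and we have not optimized the parameters. The delay is polynomial in $Nn/\epsilon$ with private random constants, but exponential in a power of $Nn/\epsilon$ with the explicit ones. We leave open whether the explicit delay can be made polynomial, and whether an efficient blind scheme can achieve a constant gap.

\appendices
\section{Proofs Relating to Random Constants}\label{app:random}
\subsection{Cuts that change with time}
For $X,X'\subseteq\cV$, let $H'$ be the submatrix of $H$ from the transmitters in $X$ to the receivers outside $X'$. Put $f(X,X')=\frac12\log\det(I+H'^TH')\ge0$, so that $f(\Omega,\Omega)=C_\Omega$. The next lemma is a form of the unfolding argument in \cite{ADT}.

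\begin{lem}\label{lem:unfold}
If $\cS'\subseteq\Omega_t\subseteq\cV\setminus\{D\}$ for $t=1,\dots,B+1$, then
\[
\sum_{t=1}^Bf(\Omega_t,\Omega_{t+1})\ge(B-N)\min_{\cS'\subseteq\Omega\subseteq\cV\setminus\{D\}}C_\Omega .
\]
\end{lem}
\begin{IEEEproof}
Take i.i.d.\ standard Gaussian inputs and noise in (\ref{eq:model}). The inputs outside $X$ and the outputs outside $X'$ have joint differential entropy
\[
f(X,X')+\tfrac n2(2N-|X|-|X'|)\log(2\pi e).
\]
Hence $f$ is submodular when $(X,X')$ is viewed as a subset of two disjoint copies of $\cV$.

Among the $B$ pairs $(\Omega_t,\Omega_{t+1})$, repeatedly replace two that are not nested by their union and intersection. The sum of $f$ does not increase, and each element stays in the same number of pairs. The process stops, because the sum of the squared sizes increases. It ends with the chain of pairs
\[
X_j=\{v:\alpha_v\ge j\},\quad X_j'=\{v:\alpha'_v\ge j\},\quad 1\le j\le B,
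\]
where $\alpha_v$ and $\alpha'_v$ count the occurrences of $v$ in $\Omega_1,\dots,\Omega_B$ and in $\Omega_2,\dots,\Omega_{B+1}$. Since $|\alpha_v-\alpha'_v|\le1$, we have $X_j=X_j'$ for all but at most $N$ indices $j$. Every $X_j$ contains $\cS'$ and omits $D$.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:random}}
Let $\Lambda=\rho^{4\gamma}=\rho^{1/m}$. We bound the expected number of trajectories with $o(\xi)=0$, $\|\xi\|_\Theta\le\Lambda$ and $w\neq0$. For such a trajectory, let $\cS'$ be the support of $w$, and let
\[
\Omega_t=\{v:(w_v,u_v[t-1])\ne0\},\qquad 1\le t\le B+1 .
\]
These sets contain $\cS'$ and omit $D$, and $\Omega_1=\cS'$.

Fix $w$ and the sets $\Omega_t$. Fix also the matrices and the variables $q,u$ of the times before $t$. We count the admissible choices of $(q[t],u[t])$, averaging over the matrices of time $t$.
\begin{itemize}
\item For $v\notin\Omega_t$ we have $x_v[t]=-q_v[t]$, which leaves at most $(3\Lambda)^n$ choices.
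\item For $v\in\Omega_t$, the matrix $\Theta_{v,t}$ multiplies a nonzero integer vector. The products are independent and uniform modulo $\Z^n$. So the expected number of choices of these $q_v[t]$ that put $x'=(x_v[t])_{v\in\Omega_t}$ in a given set equals the volume of that set.
\item Given $x[t]$, there are at most $(3\Lambda)^{Nn}$ choices of $u[t]$.
\end{itemize}
Since $u_v[t]=0$ for $v\notin\Omega_{t+1}$, the vector $x'$ must lie in a set
\[
\{x':\ |x'|_\infty\le\Lambda,\ |H'x'+b|_\infty\le\Lambda\}.
\]
Here $H'$ is the matrix in $f_t:=f(\Omega_t,\Omega_{t+1})$, and $b$ is fixed by the choices outside $\Omega_t$. The matrix $\binom{I}{H'}$ has at most $4^{Nn}$ maximal minors. By the Cauchy--Binet formula, their squares sum to $4^{f_t}$. Using only the rows of the largest minor, we find that the set has volume at most $(2\Lambda)^{n|\Omega_t|}2^{Nn-f_t}$.

The expected number of extensions at time $t$ is therefore at most $(3\Lambda)^{2Nn}2^{Nn-f_t}$. Multiply over $t$, and sum over the at most $2^{NB}$ sequences of sets. Write $R'=\sum_{v\in\cS'}R_v$. By Lemma \ref{lem:unfold} and (\ref{eq:margin}), each $w$ with support $\cS'$ contributes at most
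\[
(6\Lambda)^m\,2^{-(B-N)(R'+\epsilon\log\rho)} .
\]
There are at most $(2\Lambda)^{|\cS'|}2^{BR'}\rho^{2N}$ such $w$. Since $R'\le2Nn\log\rho$,
\[
2^{NR'}\rho^{2N-\epsilon(B-N)}\le\rho^{5N^2n-\epsilon B}\le\rho^{-3}.
\]
Summing over $\cS'$ gives at most $(6\Lambda)^{m+N}\rho^{-3}\le6^{2m}/\rho$. \hfill$\Box$

\section{Proofs Relating to the Decoder}\label{app:decoder}
\subsection{Two lemmas}
A trajectory with $w=0$ and small norm can have very large coordinates. The first lemma says that these become small in a suitable basis. The decoder never needs to find that basis.

\begin{lem}\label{lem:basis}
For all $H$ and $\Theta$, there is a group isomorphism $\psi$ from the trajectories with $w=0$ onto $\Z^m$ such that $|\psi(\xi)|_\infty\le2^m\|\xi\|_\Theta$.
\end{lem}
\begin{IEEEproof}
On these trajectories, $g_\Theta$ is an $m\times m$ lower triangular matrix with diagonal entries $\pm1$. Integer column operations give a unimodular $U$ such that $g_\Theta U$ is lower triangular, with unit diagonal and all other entries at most $\frac12$ in magnitude. Let $\psi(\xi)=U^{-1}\xi$. Forward substitution gives $|\psi(\xi)_i|\le(3/2)^{i-1}\|\xi\|_\Theta$.
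\end{IEEEproof}

\begin{lem}\label{lem:roots}
Let $f_1,\dots,f_k$, with $k\le m$, be linearly independent integer polynomials of degree less than $L$, with coefficients bounded by $P^3$. No nonzero polynomial in their rational span vanishes at all of $A,A^2,\dots,A^m$.
\end{lem}
\begin{IEEEproof}
It suffices to show that $\Delta(z)=\det[f_i(z^j)]_{i,j=1}^k$ is nonzero at $z=A$. A change of basis of the span multiplies $\Delta$ by a nonzero constant. In a basis with strictly increasing degrees, the identity is the only permutation $\sigma$ that maximizes $\sum_i\sigma(i)\deg f_i$. So $\Delta$ is not the zero polynomial. In the original basis, its coefficients are integers bounded by $m!(LP^3)^m\le A-1$. By Cauchy's bound, its roots have modulus less than $A$.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:decoder}}
Let $\xi_1,\dots,\xi_L$ be the trajectories of the data frames in the group, and $\xi_{L+1},\dots,\xi_{L+J}$ those of the pilot frames. Each has norm at most $P+\frac12\le2P$.

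We use two facts about the reduced basis. First, every $c\in\mathcal L$ with $|c|\le A$ lies in the span of $b_1,\dots,b_i$. Indeed, if $b_j$ is the last basis vector that occurs in $c$, then $|c|\ge|b_j^*|$. Second, an LLL-reduced basis satisfies $|b_j|^2\le2^{i-1}|b_i^*|^2$ for $j\le i$ \cite{LLL}. Hence $|b_j|\le2^{L+J}A$ for $j\le i$.

\paragraph{Every solution is correct}
Expand the data symbols in base $P$, with signs. This gives integers $c_{lj}$ with $|c_{lj}|<P$ such that
\[
\zeta_l=\xi_l-\sum_{j=1}^Jc_{lj}\,\xi_{L+j},\qquad 1\le l\le L,
\]
has $w=0$. We have $\|\zeta_l\|_\Theta\le4JP^2$. By Lemma \ref{lem:basis}, the $m\times L$ integer matrix $\Psi$ with columns $\psi(\zeta_l)$ has entries bounded by $2^{m+2}JP^2\le P^3$.

By Cramer's rule, $\ker\Psi$ is spanned by integer vectors $c$ with $|c|_\infty\le m!P^{3m}$. Extend each such $c$ to $\tilde c\in\Z^{L+J}$ by setting $\tilde c_{L+j}=-\sum_lc_lc_{lj}$. Since $\psi$ is injective,
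\[
\sum_{l=1}^{L+J}\tilde c_l\,\xi_l=\sum_{l=1}^Lc_l\,\zeta_l=0 .
\]
So $\tilde c$ lies in $\mathcal L$ and is orthogonal to the transmitted symbol vector of every source. Also $|\tilde c|=O(P^{3m+1})\le A$. By the first fact, $\tilde c$ is orthogonal to every solution in step 3.

Consider the difference between a solution and the transmitted vector. Its pilot entries are zero, so its data part is orthogonal to $\ker\Psi$ and lies in the row space of $\Psi$. As a polynomial, this data part vanishes at $A,\dots,A^m$. Lemma \ref{lem:roots}, applied to a maximal independent set of rows of $\Psi$, shows that it is zero.

\paragraph{Under separation there is a solution}
Let $c$ be one of $b_1,\dots,b_i$, and let $\xi=\sum_lc_l\xi_l$. Then $o(\xi)=0$, and by the second fact
\[
\|\xi\|_\Theta\le(L+J)2^{L+J+1}AP\le P^{5m}\le\rho^\gamma .
\]
If $\Theta$ is $\rho^\gamma$-separating, then $\xi$ has $w=0$. This says that $c$ is orthogonal to the transmitted symbol vector of every source. That vector therefore satisfies all the conditions in step 3. \hfill$\Box$

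\section{Proofs Relating to the Explicit Constants}\label{app:explicit}
We prove a non-divergence estimate for lattices, in the spirit of Kleinbock and Margulis \cite{KM}, over a parameter set of bounded size. The strictly convex barrier follows Eskin, Margulis and Mozes \cite{EMM}. Minimizing the largest covolume over a family is an idea used by Breuillard and de Saxc\'e \cite{BdS}.

\subsection{Polynomials on cubes}
Cubes are closed and parallel to the axes. The \emph{grid} of the cube $\Theta^0+[0,\sigma]^p$ is $\Theta^0+\frac\sigma K\{0,\dots,K-1\}^p$. Write $|f|_Q=\max_Q|f|$.

\begin{lem}\label{lem:poly}
There is a constant $c\ge1$, depending only on $p,m,K$, such that for all polynomials $f,f'$ on $\R^p$ of degree at most $4m$ and every cube $Q$:
\begin{enumerate}
\item $|f|_Q|f'|_Q\le c\,|ff'|_Q$;
\item if $Q'\subseteq Q$ is a cube whose side is smaller by a factor $\omega$, then $|f|_Q\le c\,\omega^{4m}|f|_{Q'}$;
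\item $|f|\ge|f|_Q/c$ at all but a fraction $4m/K$ of the grid of $Q$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
All three statements are invariant under translation and scaling. For the first, $|ff'|_Q$ is continuous and positive on the compact set $|f|_Q=|f'|_Q=1$. For the second, take $Q'=[0,1]^p$. The coefficients of $f$ are then $O(|f|_{Q'})$, and $Q\subseteq[-\omega,\omega]^p$.

For the third, the Schwartz--Zippel lemma says that a nonzero $f$ vanishes on at most a fraction $4m/K$ of the grid. So for each subset $Z$ of larger density, $\max_Z|f|$ is a norm on these polynomials. There are finitely many such $Z$, so one $c$ gives $\max_Z|f|\ge|f|_Q/c$ for all of them. The set where $|f|<|f|_Q/c$ is therefore not such a $Z$.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:explicit}}
\paragraph{A distinguished sublattice}
Let $\cX$ be the lattice of trajectories with $o(\xi)=0$. Its rank $m'$ is at most $2m$. By a \emph{sublattice} we mean the intersection of $\cX$ with a rational subspace, and $\Gamma\vee\Gamma'$ is the smallest sublattice containing $\Gamma$ and $\Gamma'$.

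Let $V_\Theta(\Gamma)$ be the Euclidean covolume of $g_\Theta\Gamma$ in its span, with $V_\Theta(\{0\})=1$. Its square is a Gram determinant, and hence a positive polynomial in $\Theta$ of degree at most $4m$. We use the standard inequality \cite{EMM}
\[
V_\Theta(\Gamma\cap\Gamma')\,V_\Theta(\Gamma\vee\Gamma')\le V_\Theta(\Gamma)\,V_\Theta(\Gamma').
\]
Define
\[
\phi_\Theta(\Gamma)=\log V_\Theta(\Gamma)-2\gamma\rk(\Gamma)\log\rho,\quad \phi_Q=\max_{\Theta\in Q}\phi_\Theta .
\]
Put $c_0=\frac12\log c$. By the first part of Lemma \ref{lem:poly},
\begin{equation}\label{eq:submod}
\phi_Q(\Gamma\cap\Gamma')+\phi_Q(\Gamma\vee\Gamma')\le\phi_Q(\Gamma)+\phi_Q(\Gamma')+c_0 .
\end{equation}
Let $Q_*=[0,2]^p$. Choose a sublattice $W$ that minimizes $\phi_{Q_*}$, and let $\phi_*=\phi_{Q_*}(W)$. The minimum exists, because for fixed $\Theta$ only finitely many sublattices have covolume below a given bound.

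We will show that, for most patterns, every short vector of $\cX$ lies in $W$. We will then show that $w=0$ on $W$.

\paragraph{A window of digits}
Let $\sigma_j=K^{1-a_j}$. Let $j_1$ be the least index with $\sigma_{j_1}\le\rho^{-2m}$, and let $j_0=j_1-\ell$, which is nonnegative for large $\rho$. For $j<j_1$ we have $K^{a_j}\le K\rho^{2m}$. Also $a_{j+1}-a_j\le\eta a_j+1$, and $a_{j_0}\le(1+\eta)^{1-\ell}a_{j_1-1}\le\eta a_{j_1-1}$. Therefore
\begin{equation}\label{eq:ratios}
K^{a_{j_0}}\le K\rho^{2m\eta},\qquad \frac{\sigma_j}{\sigma_{j+1}}\le K^2\rho^{2m\eta}\quad(j<j_1).
\end{equation}

Choose the pattern uniformly at random, and read its indices modulo $\ell$. The digit vectors $s_{j_0},\dots,s_{j_1-1}$ are then independent and uniform. Fix a shift $\Theta^0\in[0,1)^p$. For $j_0\le j\le j_1$, put
\[
Q_j=\Theta^0+\sum_{j_0\le i<j}s_iK^{-a_i}+[0,\sigma_j]^p .
\]
Then $Q_*\supseteq Q_{j_0}\supseteq\dots\supseteq Q_{j_1}$. Given the earlier digits of the window, the lower corner of $Q_{j+1}$ is uniform on the grid of $Q_j$. The last cube contains the point
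\begin{equation}\label{eq:shifted}
\Theta'=\Theta^0+\sum_{j\ge j_0}s_jK^{-a_j}.
\end{equation}
By (\ref{eq:ratios}) and the second part of Lemma \ref{lem:poly}, passing from one cube of this chain to the next lowers any $\phi_Q(\Gamma)$ by at most $4m^2\eta\log\rho+O(1)$. This is at most
\[
\alpha:=5m^2\eta\log\rho .
\]

\paragraph{The losses do not accumulate}
Define the barrier
\[
\chi_j(i)=\phi_*-\alpha-2\alpha\,i(m'-i)-(j-j_0)c_0 .
\]
We claim that, with probability at least $1-\beta$, for all $j_0\le j\le j_1$,
\begin{equation}\label{eq:barrier}
\phi_{Q_j}(\Gamma)\ge\chi_j(\rk\Gamma)\quad\text{for every sublattice }\Gamma .
\end{equation}
For $j=j_0$ this follows from the choice of $W$. Suppose that it holds for some $j<j_1$. Call $\Gamma$ \emph{critical} if $\phi_{Q_j}(\Gamma)<\chi_j(\rk\Gamma)+\alpha$.

There is at most one critical sublattice of each rank. Otherwise take two of the same rank $i$. Their intersection and join have ranks $i-k$ and $i+k$, with $k\ge1$. Then (\ref{eq:submod}) and (\ref{eq:barrier}) give
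\begin{align*}
2\chi_j(i)+4\alpha k^2&=\chi_j(i-k)+\chi_j(i+k)\\
&\le2\chi_j(i)+2\alpha+c_0 ,
\end{align*}
which is false for large $\rho$.

A sublattice that is not critical satisfies (\ref{eq:barrier}) at step $j+1$, because it loses at most $\alpha$. By the third part of Lemma \ref{lem:poly}, a critical one loses at most $c_0$, except with probability $4m/K$. The step thus fails with probability at most $(2m+1)4m/K\le12m^2/K$. There are $\ell$ steps and $12m^2\ell/K=\beta$, so the claim is proved.

\paragraph{From the last cube to a point}
Every trajectory satisfies $|w|_\infty\le\rho^{2nB+2}\|\xi\|_\Theta$ and $|u|_\infty\le(1+Nn\rho)\|\xi\|_\Theta$. Moving $\Theta$ within $Q_{j_1}$ therefore changes $g_\Theta\xi$ by $O(\rho^{2nB+3-2m})\|\xi\|_\Theta$. The exponent is negative. So for large $\rho$, the Euclidean norms defined by the points of $Q_{j_1}$ agree within a factor $2$, and the covolumes agree within a factor $2^{m'}$.

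Now $i(m'-i)\le m^2$ and $\phi_{\Theta'}(W)\le\phi_*$. Also
\[
\alpha(1+2m^2)+\ell c_0+m'\le11m^4\eta\log\rho\le\tfrac\gamma2\log\rho .
\]
Hence for each shift $\Theta^0$, with probability at least $1-\beta$,
\begin{equation}\label{eq:near}
\phi_{\Theta'}(\Gamma)\ge\phi_{\Theta'}(W)-\tfrac\gamma2\log\rho\quad\text{for every }\Gamma .
\end{equation}

This has two consequences. First, let $\xi\in\cX\setminus W$, and let $\Gamma$ be the smallest sublattice containing $W$ and $\xi$. Its rank is $\rk W+1$, and $V_{\Theta'}(\Gamma)\le V_{\Theta'}(W)|g_{\Theta'}\xi|$. So (\ref{eq:near}) gives
\begin{equation}\label{eq:outside}
|g_{\Theta'}\xi|\ge\rho^{3\gamma/2}\qquad\text{for all }\xi\in\cX\setminus W .
\end{equation}

Second, suppose that $W$ has rank $k\ge1$. Let $\lambda_1\le\dots\le\lambda_k$ be the successive minima of $g_{\Theta'}W$, attained at independent vectors $\xi_1,\dots,\xi_k$. Minkowski's second theorem gives $\lambda_1\cdots\lambda_k=O(V_{\Theta'}(W))$. The smallest sublattice $\Gamma$ containing $\xi_1,\dots,\xi_{k-1}$ has $V_{\Theta'}(\Gamma)\le\lambda_1\cdots\lambda_{k-1}$. So (\ref{eq:near}) gives
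\begin{equation}\label{eq:inside}
\lambda_k=O\bigl(V_{\Theta'}(W)/V_{\Theta'}(\Gamma)\bigr)=O(\rho^{5\gamma/2}).
\end{equation}

\paragraph{The symbols vanish on $W$}
Let $\Theta^0$ be uniform on $[0,1)^p$ and independent of the pattern. Then $\Theta'$ is uniform modulo $\Z^p$. By Proposition \ref{prop:random}, with probability at least $1-\beta-6^{2m}/\rho>0$, it both satisfies (\ref{eq:near}) and is $\rho^{4\gamma}$-separating. For such a point, (\ref{eq:inside}) shows that $\xi_1,\dots,\xi_k$ have $w=0$. They span $W$ over $\Q$, so $w=0$ on $W$. This conclusion does not involve the shift or the pattern, since $W$ was chosen before both.

\paragraph{Restoring the leading digits}
Now take $\Theta^0=0$. For all but a fraction $\beta$ of the patterns, (\ref{eq:outside}) holds. Since $|g_{\Theta'}\xi|\le\sqrt{2m}\,\|\xi\|_{\Theta'}$ and $w=0$ on $W$, the point $\Theta'$ of (\ref{eq:shifted}) is then $\rho^{5\gamma/4}$-separating.

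Write $\Theta(s)=\Theta'+\Theta''$. By (\ref{eq:ratios}), the integer $\kappa=K^{a_{j_0}}$ is at most $\rho^{\gamma/4}$, and $\kappa\Theta''$ has integer entries. Given a trajectory $\xi=(w,q,u)$, let $\xi'=(\kappa w,q',\kappa u)$, where
\[
q'_v[t]=\kappa q_v[t]-\kappa\Theta''_{v,t}\binom{w_v}{u_v[t-1]} .
\]
Then $\xi'$ is a trajectory, $o(\xi')=\kappa\,o(\xi)$ and $g_{\Theta'}\xi'=\kappa\,g_{\Theta(s)}\xi$. If $o(\xi)=0$ and $\|\xi\|_{\Theta(s)}\le\rho^\gamma$, it follows that $\|\xi'\|_{\Theta'}\le\rho^{5\gamma/4}$, and so $w=0$. Thus $\Theta(s)$ is $\rho^\gamma$-separating. \hfill$\Box$

\end{document}
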